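# Poles and bound states in the Coulomb phase of higher rank DT invariants

Claude

*Autonomous unpublished manuscript*

**Abstract.** We locate the poles, in the Coulomb moduli, of the refined index of $N$ D6-branes with arbitrary fluxes on a local Calabi–Yau threefold. The threefold may be non-toric and may contain compact four-cycles. We deduce a factorization criterion, a determinant formula in the first flux sector where factorization fails, and the primitive wall-crossing formula for bound D6-branes.

## 1 Introduction

Donaldson–Thomas (DT) invariants count D2- and D0-branes bound to one D6-brane on a Calabi–Yau threefold $X$ [1, 2]. In M-theory they count free M2-brane particles on Taub-NUT space [3]. Several D6-branes may bind to each other [4–7], or stay apart in the Coulomb phase [8]. Using multi-centered Taub-NUT space, Liu [9] proposed that the Coulomb phase partition function is the $N$-th power of the rank one function. His argument excludes compact four-cycles and needs widely separated centers. He asked whether the formula holds for non-toric $X$, and whether bound D6-branes and the Kontsevich–Soibelman formula [10] can be reached from it.

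The refined index of Nekrasov and Okounkov [11] depends on Coulomb moduli $a_i$, which record the positions of the centers. It factorizes at infinite separation. Factorization at finite separation was conjectured for $\mathbb C^3$ in [12] and proved in [13]. Related results are the motivic formulas for small toric resolutions [14] and the conjectures of [15]. For toric $X$ with four-cycles, [16] derives factorization from the assumption that the index is independent of the $a_i$. The recent paper [17] stresses that such independence needs a separate argument.

Here we study the index at finite separation, with an arbitrary line bundle $L_i$ on each D6-brane. Write $F=\bigoplus a_iL_i$. We prove three results.

1. The poles in the $a_i$, and bounds on their orders, can be read off from the cohomology of $\mathrm{End}\,F$ (Theorem 1). When its off-diagonal part vanishes, the index factorizes. This covers trivial fluxes on every conical crepant resolution, toric or not.
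2. The indices of bound D6-branes are special values and residues of the Coulomb phase index. They obey the primitive wall-crossing formula (Theorem 2).
3. Factorization can fail. For fluxes in $\{-1,0,1\}$ on the conifold and on several other threefolds, the exact index is a determinant in every rank (Theorem 3).

The M-theory picture is our motivation, and the proofs do not use it.

Section 2 recalls the index and its limit at infinite separation. Section 3 proves the three theorems. Section 4 works out examples and tests the theorems by direct computation. Section 5 lists what remains open.

## 2 Preliminaries

Let $X$ be a smooth quasi-projective complex threefold with an action of a torus $\mathsf T$, such that $K_X\cong\kappa^{-1}\otimes\mathcal O_X$ for a character $\kappa$. We assume one of the following.

**(a)** There is an equivariant projective birational map $\pi:X\to Y$ to a normal affine variety, and a one-parameter subgroup of $\mathsf T$ contracts $Y$ to a point $o$. We put $X_0=\pi^{-1}(o)$.

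**(b)** $X$ is the total space of a rank two bundle with determinant $K_C$ on a smooth projective curve $C$. The torus acts by bundle automorphisms and contains the scaling of the fibres. We let $X_0$ be the zero section.

In both cases $\kappa\ne1$, and every compact invariant subvariety lies in $X_0$. For an equivariant coherent sheaf, $H^3$ vanishes and the other cohomology groups have finite-dimensional weight spaces. In case (a), $H^{>0}(\mathcal O_X)=0$. In case (b), $H^2$ always vanishes, and $\kappa$ is not a weight of $H^1(\mathcal O_X)$, whose scaling weights are nonpositive. Fix an ample divisor $H$.

**Lemma 1.** *The form $H\cdot D_1\cdot D_2$ is negative definite on compact divisors. There is an effective compact divisor $D$, containing every compact surface in $X$, such that $H^2(X,\mathcal G(-kD))=0$ for $k\gg0$, uniformly for $\mathcal G$ in a bounded family of coherent sheaves.*

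*Proof.* In case (b) take $D=0$. In case (a), the compact divisors cut out contracted curves on a general member of $|mH|$, so the first claim is Mumford's negativity theorem [18].

Since $Y$ is affine, $\mathcal O(-H)$ has a nonzero section. Write its divisor as $D+D'$, where $D$ is compact and $D'$ has no compact component. A compact surface $\Sigma\not\subset D$ would have $(H+D+D')\cdot H\cdot\Sigma>0$, which is impossible.

The cokernel of $\mathcal G(kH)\to\mathcal G(kH+kD')\cong\mathcal G(-kD)$ is supported on $D'$, whose fibres over $Y$ have dimension at most one. So this map is surjective on $H^2$, and Serre vanishing finishes the proof. ∎

Let $L_1,\dots,L_N$ be equivariant line bundles. Their differences play the role of the differences of the B-fields $B_i$ in [9], and we stay in the DT chamber $B_i\to\infty$. The Coulomb moduli $a_i$ are coordinates on a torus $\mathsf A=(\mathbb C^*)^N$, and $\widehat{\mathsf T}=\mathsf T\times\mathsf A$ acts on $F=\bigoplus a_iL_i$. Following [11, 16], we sum over the configurations
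$$E=\bigoplus_i a_iE_i,\qquad E_i=L_i(D_i)\otimes I_{C_i}.$$
Here $D_i$ is a compact divisor, the D4 flux. The subscheme $C_i$ is compact and $\mathsf T$-invariant, of dimension at most one, with class $\beta_i$ and Euler characteristic $n_i$. The charge of $E$ is $\gamma=\mathrm{ch}\,F-\mathrm{ch}\,E\in H_c^{\rm ev}(X,\mathbb Q)$.

The $H$-degree of the curve part of $\gamma$ is
$$\sum_i\left(H\cdot\beta_i-H\cdot D_i\cdot c_1(L_i)-\tfrac12H\cdot D_i^2\right).$$
By Lemma 1, fixing $\gamma$ bounds the $D_i$ and $\beta_i$, and then the $n_i$. So the configurations of charge $\gamma$ form a projective scheme $M_\gamma$. It is a finite union of products of fixed loci in Hilbert schemes, and we give it the product of the usual DT virtual classes. The virtual tangent class is
$$\mathcal T=\chi(F,F)-\chi(E,E)=\sum_{i,j}\mathcal T_{ij},\qquad \mathcal T_{ij}=\frac{a_j}{a_i}\big(\chi(L_i,L_j)-\chi(E_i,E_j)\big).$$
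These differences are finite because $E$ and $F$ agree outside a compact set.

Put $[w]=w^{1/2}-w^{-1/2}$ and $\hat A(w)=\log w/[w]$, extended multiplicatively to K-theory classes. The partition function is
$$\mathcal Z_F=\sum_\gamma \mathcal Z_{F,\gamma}\,\mathbf x^\gamma,\qquad \mathcal Z_{F,\gamma}=\int_{[M_\gamma]^{\rm vir}}\frac{\hat A(\mathcal T^{\rm fix})}{[\mathcal T^{\rm mov}]}.\tag{2.1}$$
We call an integral of this form an *index*. It is the Riemann–Roch form of the K-theoretic invariant of [11]. For a charge of dimension at most one we write $\mathbf x^\gamma=q^{\chi(\gamma)}Q^\beta$.

Serre duality gives $\mathcal T_{ji}=-\kappa\mathcal T_{ij}^\vee$. So a pair $i<j$ contributes a factor $\psi(w)^{\pm1}$ for each K-theoretic Chern root $w$ of $\mathcal T_{ij}$, where
$$\psi(w)=\frac{[\kappa/w]}{[w]}=y\,\frac{1-w/\kappa}{1-w},\qquad y=-\kappa^{1/2}.\tag{2.2}$$
Hence $\mathcal Z_{F,\gamma}$ is rational in the $a_i$. Its poles lie on divisors $z=1$, where $z$ is $a_j/a_i$ times a character of $\mathsf T$. It has finite limits as any one $a_i$ tends to $0$ or $\infty$.

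To describe the limits, let $\gamma$ and $\gamma'$ be charges measured from backgrounds $F$ and $F'$. Define
$$\mathbf x^\gamma*\mathbf x^{\gamma'}=y^{\chi(F,\gamma')+\chi(\gamma,F')-\chi(\gamma,\gamma')}\,\mathbf x^{\gamma+\gamma'},$$
a monomial attached to the background $F\oplus F'$. This product is associative and sees only the Chern characters of the backgrounds. Since $\psi(0)=y$,
$$\mathcal Z_{F\oplus F'}\longrightarrow\mathcal Z_F*\mathcal Z_{F'}\quad\text{as the moduli of }F'\text{ are scaled to }0.\tag{2.3}$$

We write $\tau_L=\mathcal Z_L$. This series contains only rank one DT invariants, summed over the D4 flux. Put $\Lambda_0=c_1(L_j)-c_1(L_i)$ and $\Lambda=\Lambda_0+D_j-D_i$. By Riemann–Roch, the exponent of $y$ in $\tau_{L_i}*\tau_{L_j}$ is
$$n_j-n_i+\Lambda\cdot(\beta_i+\beta_j)-\tfrac16(\Lambda^3-\Lambda_0^3)-\tfrac1{12}c_2(X)\cdot(\Lambda-\Lambda_0).\tag{2.4}$$

At $\kappa=1$ we have $\psi=-1$, so the unrefined index cannot detect the separation of the centers.

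## 3 Coulomb phase of higher rank DT invariants at finite separation

Let $U=X\setminus X_0$. The dependence on the $a_i$ is controlled by the virtual representation
$$\mathcal C=H^1(X,\mathrm{End}\,F)-H^2(X,\mathrm{End}\,F)+P,\qquad P=\frac{H^0(U,\mathrm{End}\,F)}{H^0(X,\mathrm{End}\,F)}.\tag{3.1}$$
The space $P$ is finite-dimensional, because in case (a) $\pi_*\mathrm{End}\,F$ is torsion-free on a threefold. If $X$ has no compact four-cycle, then $H^2=P=0$. The $\mathsf A$-invariant part of $\mathcal C$ comes from $\mathcal O_X$, so it does not contain the weight $\kappa$.

### 3.1 An obstruction theory

We place all the flux sectors in one Quot scheme. Its natural obstruction theory is not perfect, so we enlarge the obstruction space. For Quot schemes of points, modifications of this kind appear in [19, 20].

**Proposition 2.** *Let $\mathsf S\subset\widehat{\mathsf T}$ be a subtorus that surjects onto $\mathsf T$. Fix $\gamma$, take $k\gg0$ and put $G=F(kD)$. Let $M$ be the $\mathsf S$-fixed locus in the Quot scheme of sequences*
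$$0\to E\to G\to\mathcal Q\to0$$
*with $\mathcal Q$ compactly supported and $E$ of charge $\gamma$. Then $M$ is projective. It has a $\widehat{\mathsf T}$-equivariant perfect obstruction theory with virtual tangent class $(\mathcal T-\kappa\,\mathcal C^\vee)^{\mathsf S}$.*

Here $\mathcal T=\chi(G,\mathcal Q)+\chi(\mathcal Q,G)-\chi(\mathcal Q,\mathcal Q)$. This agrees with the earlier definition because $\mathrm{End}\,G=\mathrm{End}\,F$.

*Proof.* **Step 1: fixed points.** An $\mathsf S$-fixed quotient is supported on $X_0$. Support on $X_0$ is a closed condition in the Quot scheme of a projective compactification, so $M$ is projective.

For large $k$, every configuration of charge $\gamma$ lies in $G$. Then $M^{\widehat{\mathsf T}}=M_\gamma$ as schemes, for three reasons:

- An $\mathsf A$-fixed quotient is a sum of quotients of the $L_i(kD)$.
- The double dual of a flat family of rank one torsion-free sheaves is a line bundle [21, Lemma 6.13].
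- An effective compact divisor $D'$ is rigid. Normality of $Y$ and $H^1(\mathcal O_X)=0$ give $H^0(\mathcal O_{D'}(D'))=0$.

**Step 2: a vector bundle.** For a complex $K$ with $\mathsf S$-action, write $K_\kappa=(\kappa^{-1}K)^{\mathsf S}$. Let $p:M\times X\to M$ be the projection. Put $B=R\Gamma(U,\mathrm{End}\,F)$ and $B^0=H^0(B)$. Since $E=G$ on $M\times U$, there is a triangle
$$Rp_*R\underline\Gamma_{X_0}(G^\vee\otimes E)\to Rp_*(G^\vee\otimes E)\to B\otimes\mathcal O_M.\tag{3.2}$$
Complexes of torus representations split, so we can choose an equivariant map $\mathrm{pr}:B\to B^0$ that is the identity on $H^0$. Define
$$\mathcal W=\mathrm{Cone}\big(Rp_*(G^\vee\otimes E)\to B^0\otimes\mathcal O_M\big)_\kappa.$$

The map in this cone factors through $R\Gamma(X,\mathrm{End}\,G)\otimes\mathcal O_M$. The octahedral axiom gives a triangle
$$R\mathcal Hom_p(G,\mathcal Q)_\kappa\to\mathcal W\to\mathrm{Cone}\big(R\Gamma(X,\mathrm{End}\,F)\to B^0\big)_\kappa\otimes\mathcal O_M.$$
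So $\mathcal W$ is perfect, with class $(\chi(G,\mathcal Q)+\mathcal C)_\kappa$.

Consider its derived fibre at a point $E$. There is no cohomology in degree $-1$, because $E$ is torsion-free. The only cohomology in positive degree is $H^2(X,G^\vee\otimes E)_\kappa$. By Lemma 1, this vanishes on $M_\gamma$ for large $k$. The locus where it does not vanish is closed and $\widehat{\mathsf T}$-invariant, so it is empty by Borel's fixed point theorem. Hence $\mathcal W$ is a vector bundle.

**Step 3: the obstruction theory.** Put $K=R\mathcal Hom_p(\mathcal Q,E)_\kappa$. The Quot scheme has the obstruction theory $R\mathcal Hom_p(E,\mathcal Q)^\vee$ [22, Proposition 1.5], and its fixed part is an obstruction theory for $M$ [23]. By Serre duality, this is a map $K[3]\to\mathbb L_M$.

The sheaf $\mathcal Q$ is supported on $X_0$, so $G\to\mathcal Q$ induces a map from $K$ to the first term of (3.2), in weight $\kappa$. The map $\mathrm{pr}$ extends to a morphism from (3.2) to the triangle defining $\mathcal W$. Composing the two gives
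$$\rho:K[1]\to Rp_*R\underline\Gamma_{X_0}(G^\vee\otimes E)_\kappa[1]\to\mathcal W.$$

We claim that $\rho$ is injective on $H^0$ of every fibre. The first arrow gives $\mathrm{Ext}^1(\mathcal Q,E)\to H^1_{X_0}(G^\vee\otimes E)$. Its kernel is a quotient of $H^0_{X_0}(\mathcal Hom(E,E))=0$. For the second arrow, compare the weight $\kappa$ parts of the exact rows
$$\begin{array}{ccccccc}
\mathrm{Hom}(G,E)&\to&H^0(B)&\to&H^1_{X_0}(G^\vee\otimes E)&\to&H^1(G^\vee\otimes E)\\
\|&&\downarrow&&\downarrow&&\|\\
\mathrm{Hom}(G,E)&\to&B^0&\to&\mathcal W_E&\to&H^1(G^\vee\otimes E).
\end{array}$$
The second vertical map is injective, so the third is too. This proves the claim.

Now put $\mathbb E=\mathrm{Cone}(\rho)[1]$. The claim and the vanishing $\mathrm{Hom}(\mathcal Q,E)=0$ show that $\mathbb E$ has amplitude $[-1,0]$. The triangle
$$\mathbb E\to K[3]\to\mathcal W[2]$$
shows that $\mathbb E\to K[3]$ is bijective on $h^0$ and surjective on $h^{-1}$. So $\mathbb E\to\mathbb L_M$ is a perfect obstruction theory. Its dual has class
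$$\big(\chi(E,\mathcal Q)-\kappa\chi(G,\mathcal Q)^\vee-\kappa\,\mathcal C^\vee\big)^{\mathsf S}=(\mathcal T-\kappa\,\mathcal C^\vee)^{\mathsf S}.\qquad∎$$

We also need this construction in families. Let $\mathbb A$ be a vector space, and let $\mathcal F$ be a bundle on $\mathbb A\times X$ that restricts to $F$ over the origin. Suppose that $\mathcal F$ is filtered with quotients $a_iL_i$. Suppose also that the filtered bundle is equivariant for $\mathsf S$, acting trivially on $\mathbb A$, and for a one-parameter subgroup of $\mathsf A$ that contracts $\mathbb A$.

**Proposition 3.** *For $k\gg0$, the $\mathsf S$-fixed relative Quot scheme of $\mathcal F(kD)$ is projective over $\mathbb A$. It has an equivariant relative perfect obstruction theory of class $(\mathcal T-\kappa\,\mathcal C^\vee)^{\mathsf S}$.*

*Proof.* The filtration splits equivariantly on invariant affine open sets. So the Čech complex of $\mathrm{End}\,\mathcal F$ on $\mathbb A\times U$ is that of $\mathrm{End}\,F$, tensored with $\mathcal O(\mathbb A)$, with the differential perturbed by a term that lowers the filtration. By the homological perturbation lemma, it is homotopy equivalent to $H^\bullet(U,\mathrm{End}\,F)\otimes\mathcal O(\mathbb A)$ with some differential. The same holds with $X$ in place of $U$.

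Let $\mathrm{pr}$ be the projection onto the degree zero term $B^0\otimes\mathcal O(\mathbb A)$. It is injective on $H^0$ of every fibre, which is all that Step 3 used. The class of $\mathcal W$ is given by the same formula as before.

The locus where $\mathcal W$ fails to be a vector bundle has closed invariant image in $\mathbb A$. This image misses the origin by Step 2, so it is empty. The rest of the proof is unchanged. ∎

### 3.2 Poles and factorization

Choose a torus complementary to $\mathsf S$ in $\widehat{\mathsf T}$, and apply virtual localization [23] to its action on $M$. The induced obstruction theory on $M_\gamma$ has class $\mathcal T^{\widehat{\mathsf T}}$, since $\kappa$ is not a $\widehat{\mathsf T}$-weight of $\mathcal C$.

The virtual class of a projective scheme depends only on the scheme and the K-theory class of the obstruction theory [24, Theorem 4.6]. So the induced virtual class is the one in (2.1), and
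$$\big[(\kappa\,\mathcal C^\vee)^{\mathsf S}\big]\,\mathcal Z_{F,\gamma}=\int_{[M]^{\rm vir}}\frac{\hat A\big((\mathcal T-\kappa\,\mathcal C^\vee)^{\mathsf S}\big)}{[\mathcal T-\mathcal T^{\mathsf S}]}.\tag{3.3}$$

The right side is an equivariant integral over a projective scheme, and every weight in its denominator is nontrivial on $\mathsf S$. It is therefore a *power series* in the logarithmic coordinates of the complementary torus. Its coefficients are rational functions on a cover of $\mathsf S$.

**Theorem 1.** *Let $z$ be $a_j/a_i$ times a character of $\mathsf T$, with $i\neq j$. Let $m(z)$ be the sum of the multiplicities of $\kappa z$ and $\kappa z^{-1}$ in $\mathcal C$. Then every coefficient of $(1-z)^{m(z)}\mathcal Z_F$ is regular along $z=1$.*

*In particular, let $\mathcal C'$ be the off-diagonal part of $\mathcal C$.*

1. *If $\mathcal C'$ is finite-dimensional, the coefficients of $[\kappa\,\mathcal C'^\vee]\,\mathcal Z_F$ are Laurent polynomials in the $a_i^{1/2}$.*
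2. *If $\mathcal C'=0$, then $\mathcal Z_F$ is independent of the $a_i$, and for any ordering of the $L_i$,*
$$\mathcal Z_F=\tau_{L_1}*\cdots*\tau_{L_N}.\tag{3.4}$$

*Proof.* Take $\mathsf S=\ker z$, which is connected and surjects onto $\mathsf T$. The only weights of $\kappa\,\mathcal C^\vee$ that are trivial on $\mathsf S$ are $z^{\pm1}$. So the left side of (3.3) is $\pm[z]^{m(z)}\mathcal Z_{F,\gamma}$, while the right side is a power series in $\log z$. This proves the main claim.

By (2.2), there are no other poles in the $a_i$, which gives (1). In case (2), each coefficient is a Laurent polynomial with finite limits in every variable, so it is constant. Now (2.3) gives (3.4). ∎

The last step is the rigidity argument used in [11, 13].

### 3.3 Bound D6-branes

The D6-branes bind when the direct sum $F$ is deformed to a nonsplit extension. We consider two versions of this.

*A fixed bound background.* Let $\mathsf S\subset\widehat{\mathsf T}$ surject onto $\mathsf T$. Let $F'$ be an $\mathsf S$-equivariant bundle with an invariant filtration whose quotients are the $a_iL_i$. We let $\mathcal Z_{F'}$ be the generating series of the indices of the $\mathsf S$-fixed Quot schemes of $F'(kD)$, for $k\gg0$. The tangent class is $\chi(F',F')-\chi(E,E)$.

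*The moduli space of bound states.* Divide the summands into two groups, $F=F_1\oplus F_2$. Assume that
$$H^2(X,\mathrm{End}\,F)=P=0,\qquad \mathrm{Ext}^1(F_1,F_2)=0,$$
and that $V=\mathrm{Ext}^1(F_2,F_1)$ has finite dimension $h>0$. Let $\mathbb C^*_u\subset\mathsf A$ scale $F_1$. The nonsplit extensions are parametrized by $\mathbb P=(V\setminus0)/\mathbb C_u^*$.

Form the relative Quot scheme over $\mathbb P$ of the universal extension, twisted by $kD$. We let $\mathcal Z^{\rm bd}$ be the generating series of the indices of its fixed loci under $\widehat{\mathsf T}/\mathbb C_u^*$. The tangent class is
$$\mathcal T^{\rm bd}=\mathcal T+T_{\mathbb P}-\kappa T_{\mathbb P}^\vee.$$
The last two terms are the deformations of the extension and their Serre dual obstructions.

**Theorem 2.**

1. *If $(\kappa\,\mathcal C^\vee)^{\mathsf S}=0$, then $\mathcal Z_{F'}$ is well defined and equals the restriction of $\mathcal Z_F$ to $\mathsf S$.*
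2. *The series $\mathcal Z^{\rm bd}$ is well defined, and*
$$\mathcal Z^{\rm bd}=\frac{y^{h}\,\mathcal Z_{F_2}*\mathcal Z_{F_1}-y^{-h}\,\mathcal Z_{F_1}*\mathcal Z_{F_2}}{y-y^{-1}}.\tag{3.5}$$

*Proof.* (1) The Rees construction degenerates $F'$ to $F$ over a line. Proposition 3 supplies the required virtual classes. By deformation invariance [25, Proposition 7.2], the two fibres have the same index. The index of the central fibre is the constant term of (3.3), which is $\mathcal Z_{F,\gamma}|_{\mathsf S}$.

(2) The fixed components of $\mathbb P$ are the spaces $\mathbb P(V_z)$, where $V_z\subset V$ is the subspace of weight $z$. Apply Proposition 3 with $\mathbb A=V_z$ and $\mathsf S=\ker z$. Then remove the origin and divide by $\mathbb C^*_u$. The result is the fixed locus over $\mathbb P(V_z)$.

On the quotient, $V$ becomes $V\otimes\mathcal O(1)$ and $T_{\mathbb P}=V-1$. Therefore
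$$\mathcal T^{\rm bd}=(\mathcal T-\kappa V^\vee)+T_{\mathbb P}+\kappa.$$
The fixed part of the first term is the class of the relative obstruction theory. The base is smooth and $\kappa\ne1$, so we obtain a perfect obstruction theory whose class is the fixed part of $\mathcal T^{\rm bd}$.

Now push the integrand associated with $\mathcal T-\kappa V^\vee$ forward to $V_z$. An equivariant class on a vector space is determined by its restriction to the origin. By (3.3), that restriction is $[\kappa V^\vee]\mathcal Z_F$, expanded in $\log z$.

On $\mathbb P(V_z)$, the class $\log z$ becomes $c_1(\mathcal O(1))$. Integrating with the factors that come from $T_{\mathbb P}+\kappa$ gives
$$\mathcal Z^{\rm bd}=\frac1{[\kappa]}\sum_z\operatorname*{Res}_{z=1}\Phi(u)\frac{du}{u},\qquad \Phi=\mathcal Z_F\,\frac{[\kappa V^\vee]}{[V]}.$$

By Theorem 1, these are all the poles of $\Phi$ in $\mathbb C_u^*$. So the residues add up to $\Phi(\infty)-\Phi(0)$. By (2.2) and (2.3),
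$$\Phi(0)=y^h\,\mathcal Z_{F_2}*\mathcal Z_{F_1},\qquad\Phi(\infty)=y^{-h}\,\mathcal Z_{F_1}*\mathcal Z_{F_2}.$$
Since $[\kappa]=-(y-y^{-1})$, we obtain (3.5). ∎

In components, (3.5) weights a pair of charges by $(y^m-y^{-m})/(y-y^{-1})$, where $m$ is the regularized value of $-\chi(E_2,E_1)$. This is the refined primitive wall-crossing formula [10, 26], with arbitrary D4, D2 and D0 charges on both constituents. Residue arguments of this type are familiar from master spaces, as in [27].

### 3.4 A closed formula beyond factorization

Suppose that there is an equivariant map $f:X\to\mathbb P^1$, and put $L=f^*\mathcal O(1)$. For $|m|\le2$, assume that
$$H^2(X,L^m)=0,\qquad H^0(U,L^m)=H^0(X,L^m),\qquad f^*:H^1(\mathbb P^1,\mathcal O(m))\xrightarrow{\ \sim\ }H^1(X,L^m).\tag{3.6}$$
After passing to a double cover of $\mathsf T$, we linearize $L$ so that the line $H^1(X,L^{-2})$ has trivial weight. Put
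$$\tau_0=\tau_{\mathcal O},\qquad\tau_\pm=\tau_{L^{\pm1}},\qquad\Theta=\tau_0*\tau_0,\qquad\Omega=\Theta-\tau_+*\tau_-.$$
In this subsection all products of these series are $*$-products.

By Theorem 1, $\tau_0$ commutes with $\tau_\pm$. Next apply (3.5) with $F_1=L^{-1}$, $F_2=L$ and $h=1$. The nonsplit extension is the Euler sequence
$$0\to L^{-1}\to\mathcal O^2\to L\to0,$$
so $\mathcal Z^{\rm bd}=\Theta$. This gives
$$\tau_+\tau_-=\Theta-\Omega,\qquad\tau_-\tau_+=\Theta-\kappa\,\Omega.\tag{3.7}$$
These have the form of quantum cluster exchange relations; compare [28, 29]. Evaluating $\tau_+\tau_-\tau_+$ in two ways shows that $\tau_+\Omega=\kappa^{-1}\Omega\tau_+$. By induction,
$$\tau_+^p\tau_-^p=\prod_{l=1}^p(\Theta-\kappa^{1-l}\Omega).\tag{3.8}$$

**Theorem 3.** *Assume (3.6), and let*
$$F=\bigoplus_{i=1}^pa_iL^{-1}\oplus\bigoplus_{e=1}^sc_e\mathcal O\oplus\bigoplus_{j=1}^rb_jL,\qquad p\le r.$$
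*Then*
$$\mathcal Z_F=\tau_0^s\,\tau_+^{r-p}\;\frac{\det\Big(a_i^{l-1}\big(\Theta-\kappa^{1-l}\varphi(a_i)\,\Omega\big)\Big)_{i,l=1}^p}{\det\big(a_i^{l-1}\big)_{i,l=1}^p},\qquad\varphi(a)=\prod_{j=1}^r\frac{\kappa(b_j-a)}{\kappa b_j-a}.\tag{3.9}$$

*Proof.* We use induction on $p$, following Korepin's method for domain wall partition functions [30]. The case $p=0$ is (3.4).

*Degrees.* Here $\mathcal C=\sum a_i/b_j$. By Theorem 1 and the finiteness of the limits, $\mathcal Z_F\prod_{i,j}(\kappa b_j-a_i)$ is independent of the $c_e$. It is a polynomial of degree at most $r$ in each $a_i$ and at most $p$ in each $b_j$. The right side of (3.9) has the same properties. Both sides are symmetric in the $a_i$ and in the $b_j$.

*The left side at $a_p=b_r$.* The Euler sequence deforms $a_pL^{-1}\oplus b_rL$ equivariantly to two copies of $\mathcal O$. Since $\kappa\neq1$, Theorem 2(1) applies. So $\mathcal Z_F$ becomes the partition function for $(p-1,s+2,r-1)$.

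*The right side at $a_p=b_r$.* Now $\varphi(a_p)=0$. For $l=p,\dots,2$, subtract $a_p$ times column $l-1$ from column $l$. The last row becomes $(\Theta,0,\dots,0)$. For $i<p$ and $l\ge2$, the entry becomes
$$a_i^{l-2}\Big((a_i-a_p)\Theta-\kappa^{1-l}(a_i-\kappa a_p)\varphi(a_i)\Omega\Big)=(a_i-a_p)\,a_i^{l-2}\big(\Theta-\kappa^{2-l}\tilde\varphi(a_i)\Omega\big),$$
where $\tilde\varphi$ omits the factor $j=r$. The factors $a_i-a_p$ cancel against the Vandermonde determinant. So the right side also becomes its value for $(p-1,s+2,r-1)$.

*Conclusion.* By induction and symmetry, the two sides agree whenever some $a_i=b_j$. By the degree bounds, their difference is a constant multiple of $\prod_{i,j}(b_j-a_i)/(\kappa b_j-a_i)$. Scale all the $a_i$ to zero. The left side tends to $\tau_0^s\tau_+^r\tau_-^p$ by (2.3), and the right side has the same limit by (3.8). So the constant is zero. ∎

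The determinant has the shape of Macdonald's difference operator acting on a kernel function. Similar sums arise from framed quivers in [31].

## 4 Examples

### 4.1 $\mathbb C^3$ and small resolutions

In case (a) with trivial fluxes, $\mathcal C=0$, so (3.4) always holds. If $X$ has no compact four-cycle, (2.4) turns it into
$$\mathcal Z_{\mathcal O^N}(q,Q)=\prod_{i=1}^N\mathcal Z_{\mathcal O}\big(y^{2i-N-1}q,\,Q\big).\tag{4.1}$$
For $\mathbb C^3$ this is the formula of [12, 13]. For toric $X$ at $\kappa=1$, it becomes $\mathcal Z_{\mathcal O}((-1)^{N-1}q,Q)^N$, which is the formula of [9]. It holds equally for projective small resolutions of quasi-homogeneous compound Du Val singularities, such as Reid's pagodas and Laufer's flop.

### 4.2 Resolved conifold

For $X=\mathcal O(-1)^2\to\mathbb P^1$ we have
$$H^i(X,L^m)=\bigoplus_{j\ge0}H^i(\mathbb P^1,\mathcal O(m+j))^{\oplus(j+1)},$$
so (3.6) holds. The rank one function is [11, 27]
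$$\mathcal Z_{\mathcal O}(q,Q)=\mathcal Z_0(q)\prod_{i,j\ge0}\big(1+qQ\,(qy)^i(q/y)^j\big),$$
where $\mathcal Z_0$ counts points. By (2.4),
$$\tau_{L^m}*\tau_{L^{m'}}=\mathcal Z_{\mathcal O}\big(q/y,\,q^my^{m'-m}Q\big)\;\mathcal Z_{\mathcal O}\big(qy,\,q^{m'}y^{m'-m}Q\big).$$
The infinite products telescope, giving
$$\tau_+*\tau_-=\Theta\,(1-\kappa^{-1/2}Q),\qquad\tau_-*\tau_+=\Theta\,(1-\kappa^{1/2}Q).$$
This confirms (3.7) independently, to all orders.

For $p=r$ and $N=2p+s$, Theorem 3 now reads
$$\mathcal Z_F=\frac{\det\Big(a_i^{l-1}\big(1-\kappa^{1/2-l}\varphi(a_i)\,Q\big)\Big)}{\det\big(a_i^{l-1}\big)}\;\prod_{i=1}^N\mathcal Z_{\mathcal O}\big(y^{2i-N-1}q,Q\big).\tag{4.2}$$
So the fluxes multiply the free M2-brane gas by a polynomial of degree $p$ in $Q$, which depends on the positions of the centers. In rank two, with $u=a/b$,
$$\mathcal Z_{aL^{-1}\oplus bL}=\Big(1+Q\,\frac{[u]}{[\kappa/u]}\Big)\,\mathcal Z_{\mathcal O^2}.$$

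On the conifold the factorization criterion is sharp: *for $F=\bigoplus a_iL^{m_i}$, the index is independent of the $a_i$ if and only if $|m_i-m_j|\le1$ for all $i,j$.*

Sufficiency is Theorem 1. For necessity, first take $N=2$ and $d=m_2-m_1\ge2$. The only configuration contributing to $q^{1+m_1}Q$ has $E_1=L^{m_1}\otimes I_{\mathbb P^1}$ and $E_2=L^{m_2}$. It contributes $\prod_v\psi(va_1/a_2)^{-1}$, where $v$ runs over the weights of $H^1(\mathbb P^1,\mathcal O(-d))$. The two limits $y^{\mp(d-1)}$ of this function differ. For general $N$, use (2.3) to separate the other branes, and note that $*$-multiplication by a series with leading coefficient $1$ is injective.

### 4.3 Local del Pezzo surfaces

Let $X=K_\Sigma$ for a del Pezzo surface $\Sigma$ of degree $d$, with $\mathsf T$ scaling the fibres. For $d\le5$ this threefold is not toric. Formula (3.4) holds for $F=\mathcal O^N$, but only after the sum over D4 fluxes.

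To see this directly, take $N=2$, $u=a_2/a_1$, and the charge of an anticanonical curve with $\chi=0$. Up to exchanging the two branes, there are two sectors.

- The flux $(D_1,D_2)=(\Sigma,-\Sigma)$ has $\mathcal T_{12}=u\,\chi(\mathcal O_{2\Sigma})=u\big(1+(d+1)\kappa^{-1}\big)$. It contributes $\psi(u)\,\psi(u/\kappa)^{d+1}$.
- An anticanonical curve on the second brane moves in $\mathbb P^d$ and has $\mathcal T_{12}=u(1-\mathcal O(-1))$. It contributes
$$\frac{\psi(u)}{[\kappa]}\operatorname*{Res}_{w=1}\frac{\psi(w)^{d+1}}{\psi(u/w)}\,\frac{dw}{w}.$$

The first contribution is the residue of the same expression at $w=u/\kappa$. By the residue theorem, the two add up to $\psi(u)(y^{d+2}-y^{-d-2})/(y-y^{-1})$. Since $\psi(u)+\psi(1/u)=y+y^{-1}$, the total is
$$(y+y^{-1})\,\frac{y^{d+2}-y^{-d-2}}{y-y^{-1}}.$$
This is independent of $u$, as Theorem 1 predicts.

Theorem 3 also applies in a non-toric case. Take $d=5$, and let $f$ come from a conic bundle with fibre class $\phi$. Then
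$$H^i(X,L^m)=\bigoplus_{j\ge0}H^i(\Sigma,m\phi-jK_\Sigma).$$
Every line meets $\phi$ at most once. So for $|m|\le2$, Kodaira vanishing removes all higher cohomology, except possibly when $j=0$ or $(m,j)=(-2,1)$. The terms with $j=0$ are the cohomology of $\mathbb P^1$.

The remaining class $-K_\Sigma-2\phi$ has degree $1$ and square $-3$, so it is not effective. It has $\chi=0$ and no $H^2$, so it is acyclic. Finally, $m\phi+jK_\Sigma$ has negative degree for $j\ge1$, so there are no extra sections on $U$. This verifies (3.6).

### 4.4 Local curves

In case (b), factorization can fail even with trivial fluxes. Let $C$ have genus $g$, let $\mathsf T$ be the scaling torus, and take $F=\mathcal O^2$. The coefficient of $q^{1-g}Q^{[C]}$ comes from the zero section on one of the two branes. It equals
$$\psi(u)^{1-g}+\psi(1/u)^{1-g}.$$
For $g\ge2$ this has poles of order $g-1$ at $u=\kappa^{\pm1}$. Theorem 1 allows poles at these points because $H^1(C,\mathcal O_C)\neq0$, and it bounds their order by $g$.

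## 5 Conclusion and future works

The refined Coulomb phase index has poles only where the cohomology of $\mathrm{End}\,F$ allows them. When the off-diagonal part of that cohomology vanishes, the product formula of [9] holds in refined form at any separation, including for non-toric threefolds with compact four-cycles. Otherwise the D6-branes can interact, and the same function computes their bound states.

Our results need a torus action and concern the DT chamber. For larger flux differences we have the poles and the limits, but no closed formula. We have also derived only the primitive case of the wall-crossing formula. The general case should follow from non-abelian quotients of the families in Proposition 3. It would also be interesting to obtain the determinant (4.2) directly from M2-branes stretched between the Taub-NUT centers.
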